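\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand\BC{\mathbb C}
\newcommand\bz{\mathbf z}
\newcommand\ba{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}

\begin{document}
\title[Milnor fibrations for $f(\mathbf z)\bar g(\mathbf z)$]
{A short proof of the Milnor fibration theorems for $f(\mathbf z)\bar g(\mathbf z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Milnor fibration, non-degenerate pair, multiplicity condition, Milnor set}
\subjclass[2020]{32S55, 14J17}

\begin{abstract}
Let $f,g$ be Newton non-degenerate holomorphic germs, not necessarily convenient, which define a non-degenerate complete intersection. Oka showed that, under local tameness and a multiplicity condition, $H=f\bar g$ has tubular and spherical Milnor fibrations and that they are equivalent. We deduce these statements from one inequality on the Milnor set of $H$. The proof needs no resolution, no stratification and no tameness. The same computation gives a short proof of Oka's theorem on $a_f$-regularity. An example shows that, for the spherical fibration, the multiplicity condition cannot be replaced by the isolatedness of the critical value.
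\end{abstract}
\maketitle

\section{Non-degenerate pairs}
\subsection{Introduction}
Let $f,g:(\BC^n,\mathbf 0)\to(\BC,0)$ be non-zero holomorphic germs. Put $H=f\bar g$ and $V=H^{-1}(0)$. Let $B_r$ be the closed ball of radius $r$ and $S_r$ its boundary. The \emph{tubular} and \emph{spherical Milnor fibrations} of $H$ are the maps
\begin{gather*}
H:\ E(r,\de)^*=B_r\cap\{0<|H|\le\de\}\longrightarrow D_\de^*=\{0<|\eta|\le\de\},\\
\varphi=H/|H|:\ S_r\setminus V\longrightarrow S^1,
\end{gather*}
provided that they are locally trivial for $0<\de\ll r\ll1$. For a holomorphic function this is always so \cite{Milnor,HL}. For $f\bar g$ it is not, and conditions have been sought in \cite{PS,FM,PT}. Oka treated Newton non-degenerate pairs, first convenient ones \cite{OkaI} and then non-convenient ones \cite{OkaII}. Related work concerns holomorphic products \cite{EO} and stratifications of locally tame complete intersections \cite{Inaba}.

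In \cite{OkaII} the pair is non-degenerate and locally tame, and one of the following is assumed. The terms are recalled in \S\ref{defs} and \S\ref{mult}.
\begin{enumerate}
\item[(i)] The tame Newton multiplicity condition $(\sharp)$ holds.
\item[(ii)] The pair is disjoint, and $H$ has no critical point off $V$ near $\mathbf 0$.
\end{enumerate}
The conclusions are $a_f$-regularity, the tubular fibration, the spherical fibration and their equivalence (Theorems 7, 14, 17 and 19; we refer throughout to the arXiv version). The abstract of \cite{OkaII} states the last three under the toric multiplicity condition. We prove the following.
\begin{enumerate}
\item[(A)] \emph{If a non-degenerate pair, tame or not, satisfies $(\sharp)$ or the toric multiplicity condition, then both fibrations exist and are equivalent} (Theorems \ref{tube} and \ref{sphere}).
\item[(B)] \emph{If a locally tame non-degenerate pair satisfies {\rm(i)} or {\rm(ii)}, then $H$ is $a_f$-regular and has a tubular fibration} (Theorems \ref{thom} and \ref{tube}).
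\end{enumerate}
This covers the statements above with one exception. Theorems 17 and 19 of \cite{OkaII} are worded so as to allow (ii) without a multiplicity condition, although the proof of Lemma 18 there uses one. In that generality they are false, by Proposition \ref{counter}.

The longest step in \cite{OkaII} is a case-by-case study of limits of tangent spaces along the strata of $V$. It yields $a_f$-regularity, and hence the transversality of nearby fibers to spheres. For (A) we avoid this step. Lemma \ref{key} gives a lower bound for the real part of a Lagrange multiplier, and transversality follows from that bound by the chain rule. For (B) we follow one conormal vector instead of a tangent space, so no elimination between two gradients is needed.

Several ingredients are borrowed. Curve selection combined with face functions and Euler's identity is Oka's method, and Lemma \ref{key} is a quantitative form of \cite[Lemma 18]{OkaII}. Differentiating a logarithm along an arc, and pushing the tube onto the sphere by a flow, go back to Milnor \cite{Milnor}. The formulation of transversality through the Milnor set is that of \cite{Massey,ACT}. The sign criterion for the existence of the flow appears in \cite{ART,OkaII}.

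\subsection{Non-degeneracy and local tameness}\label{defs}
For $I\subset\{1,\dots,n\}$, let $\BC^I$ be the coordinate subspace, $\BC^{*I}$ its torus, $\bz_I$ the projection of $\bz$ to $\BC^I$, and $f^I=f|_{\BC^I}$. We write $\partial_j=\partial/\partial z_j$, $\partial f=(\partial_jf)_{j=1}^n$ and $\partial_Jf=(\partial_jf)_{j\in J}$.

For a weight vector $P=(p_1,\dots,p_n)\in\mathbb Z_{\ge0}^n$, let $d(P;f)$ be the least $P$-degree of a term of $f$, and let $f_P$ be the sum of the terms of that degree. Put $I(P)=\{i\mid p_i=0\}$, and call $P$ \emph{strictly positive} if $I(P)=\emptyset$. Thus $d(P;f)>0$ if and only if $f^{I(P)}\equiv0$, and otherwise $f_P=f^{I(P)}$.

The pair $\{f,g\}$ is \emph{non-degenerate} if, for every strictly positive $P$ and every $\ba\in\BC^{*n}$, the vectors $\partial f_P(\ba)$ and $\partial g_P(\ba)$ are non-zero, and are linearly independent when $f_P(\ba)=g_P(\ba)=0$. For such $P,\ba$ and for $h=\al f_P+\be g_P$ with $\al,\be\in\BC$, this gives
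\begin{equation}\tag{N}
\al f_P(\ba)=\be g_P(\ba)=0,\quad \partial h(\ba)=0\quad\Longrightarrow\quad\al=\be=0.
\end{equation}

\emph{Local tameness} is the corresponding condition for weights with $I=I(P)\ne\emptyset$, with $\bz_I$ regarded as a small parameter. We need only the following part of the definition in \cite[\S1.2]{OkaII}. There is $\rho>0$ such that, for all such $P$, for $J=I^c$, and for all $\ba\in\BC^{*n}$ with $\|\ba_I\|\le\rho$:
\begin{itemize}
\item $\partial_Jf_P(\ba)\ne0$ if $f^I\equiv0$, and $\partial_Jg_P(\ba)\ne0$ if $g^I\equiv0$;
\item these two vectors are linearly independent if $f^I\equiv g^I\equiv0$ and $f_P(\ba)=g_P(\ba)=0$.
\end{itemize}
Since $\partial_Jf_P=0$ when $f^I\not\equiv0$, and likewise for $g$, this gives
\begin{equation}\tag{T}
\al f_P(\ba)=\be g_P(\ba)=0,\quad \partial_Jh(\ba)=0\quad\Longrightarrow\quad
\begin{cases}\al=0&\text{if }f^I\equiv0,\\ \be=0&\text{if }g^I\equiv0.\end{cases}
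\end{equation}
The pair is \emph{disjoint} if there is no $I\ne\emptyset$ with $f^I\equiv g^I\equiv0$.

We use two general theorems. The \emph{Curve Selection Lemma} says that a point in the closure of a semianalytic set is the value at $t=0$ of a real analytic arc which lies in the set for small $t>0$ (see \cite{Milnor,Hamm}). \emph{Ehresmann's theorem} says that a proper submersion, whose restriction to the boundary of the source is also a submersion, is a smooth locally trivial fibration. The radius $r_0>0$ may be decreased from one statement to the next.

\section{The Milnor set and the critical value}
\subsection{Multiplicity conditions}\label{mult}
Let $\Gamma(f)$ be the Newton boundary of $f$. Condition $(\sharp)$ says that, possibly after exchanging $f$ and $g$, every point of $\Gamma(f)$ has the form $s\nu$ with $s>1$ and $\nu\in\Gamma(g)$. The minimum $d(P;f)$ is attained on $\Gamma(f)$, so $d(P;f)\ge s\,d(P;g)$ for some $s>1$. Hence, under $(\sharp)$, every weight vector $P$ satisfies
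\begin{equation}\label{degrees}
d(P;f)\ne d(P;g)\qquad\text{or}\qquad d(P;f)=d(P;g)=0.
\end{equation}

The \emph{toric multiplicity condition} asks for a regular simplicial subdivision $\Sigma^*$ of the dual Newton diagram of $fg$ such that $d(Q;f)\ne d(Q;g)$ for every strictly positive vertex $Q$. As in the definition of the multiplicity condition in \cite[\S2]{OkaII}, the fiber of the associated modification over $\mathbf 0$ is understood to be the union of the compact divisors. In terms of $\Sigma^*$, every cone containing a strictly positive vector has a strictly positive vertex.

\begin{Lemma}\label{M}
Each of these two conditions implies the following one.
\begin{enumerate}
\item[(M)] For every strictly positive $P$ there is a weight vector $Q$ for which $f_P$ and $g_P$ are weighted homogeneous of different degrees.
\end{enumerate}
\end{Lemma}
\begin{proof}
Under $(\sharp)$ take $Q=P$. In the toric case, let $\sigma$ be the cone with $P$ in its relative interior. The functions $d(\cdot\,;f)$ and $d(\cdot\,;g)$ are linear on $\sigma$. So for each vertex $Q$ of $\sigma$, all terms of $f_P$ have $Q$-degree $d(Q;f)$ and all terms of $g_P$ have $Q$-degree $d(Q;g)$. Take $Q$ strictly positive.
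\end{proof}

\begin{Remark}
For a disjoint pair the convention on $\Sigma^*$ is not needed. Choose a vertex $Q$ of $\sigma$ with $d(Q;f)>0$; then either $Q$ is strictly positive or $d(Q;g)=0$. In general it cannot be omitted. For $f=z_1^2+z_2^2$ and $g=z_1z_2$ on $\BC^3$, the blow-up of the $z_3$-axis has no strictly positive vertex, and $H$ is critical along $z_1=z_2$.
\end{Remark}

\begin{Example}
The pair $f=(z_1+z_2)z_3$, $g=z_1+2z_2+z_3$ is non-degenerate and satisfies $(\sharp)$, so (A) applies. It is not locally tame, as one sees from $P=(0,0,1)$.
\end{Example}

\subsection{Leading terms along an arc}
Identify $\xi\in\BC^n$ with the real covector $\mathbf w\mapsto\Re\sum\xi_jw_j$. Then $\frac12d\|\bz\|^2=\bar\bz$. Off $V$, for $c\in\BC$, we have
\[
\omega_c:=c\,\frac{\partial f}{f}+\bar c\,\frac{\partial g}{g}
=\Re(c\,d\log H)=(\Re c)\,d\log|H|-(\Im c)\,d\arg H.
\]
At a regular point of $H$, the $\omega_c$ are exactly the covectors vanishing on the tangent space of the fiber.

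\begin{Lemma}\label{lead}
Let $\bz(t)$ be a real analytic arc near the origin, and put $L=\{j\mid z_j(t)\not\equiv0\}$. Let $A(t),B(t)$ be meromorphic germs, not both zero, with $A\equiv0$ if $f^L\equiv0$ and $B\equiv0$ if $g^L\equiv0$. Then there are a weight vector $P$, a point $\ba\in\BC^{*n}$ with $\ba_{I(P)}=\bz(0)$, an integer $k$ and $(\al,\be)\ne(0,0)$ such that, along the arc as $t\to0$,
\begin{gather*}
t^{-k}Af\to\al f_P(\ba),\qquad t^{-k}Bg\to\be g_P(\ba),\\
t^{-k}z_j(A\,\partial_jf+B\,\partial_jg)\to a_j\partial_jh(\ba)\qquad(1\le j\le n),
\end{gather*}
where $h=\al f_P+\be g_P$.
\end{Lemma}
\begin{proof}
For $j\in L$ let $a_jt^{p_j}$ be the leading term of $z_j(t)$. For $j\notin L$ put $a_j=1$ and take $p_j$ very large. If $f^L\not\equiv0$, then $f_P$ involves only the variables in $L$, and substitution gives
\[
t^{-d(P;f)}f\to f_P(\ba),\qquad t^{-d(P;f)}z_j\partial_jf\to a_j\partial_jf_P(\ba).
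\]
The same holds for $g$. Let $t^k(\al,\be)$ be the leading term of the vector $(At^{d(P;f)},Bt^{d(P;g)})$.
\end{proof}

Suppose that $\bz(t)\notin V$ for $t>0$, and let $c(t)\not\equiv0$ be a meromorphic germ. With $A=c/f$ and $B=\bar c/g$, the lemma gives
\begin{equation}\label{limits}
\begin{aligned}
\ga&:=\lim t^{-k}c=\al f_P(\ba)=\overline{\be g_P(\ba)},\\
v_j&:=\lim t^{-k}z_j(\omega_c)_j=a_j\partial_jh(\ba).
\end{aligned}
\end{equation}
If $f_P$ and $g_P$ are weighted homogeneous of degrees $d$ and $e$ for a weight vector $Q=(q_j)$, then Euler's identity reads
\begin{equation}\label{euler}
\sum_jq_jv_j=d\ga+e\bar\ga.
\end{equation}
As $d,e\ge0$, the right side can vanish only if $\ga=0$ or $d=e$.

\subsection{The key inequality}
Consider the semianalytic set
\[
W=\{(\bz,c,\la)\mid \bz\notin V,\ \ \omega_c(\bz)=\la\bar\bz,\ \ \la\ge0,\ \ |c|^2+\la^2=1\}.
\]
Note that $c\ne0$ on $W$. The projection $\mathcal M$ of $W$ to $\BC^n$ is the \emph{Milnor set}. It consists of the points $\bz\notin V$ at which the restriction of $H$ to $S_{\|\bz\|}$ is not a submersion.

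\begin{Lemma}\label{key}
Let $\{f,g\}$ be a non-degenerate pair satisfying {\rm(M)}. There is $r_0>0$ such that
\[
\la\,\Re c>\|\bz\|^4\qquad\text{for all }(\bz,c,\la)\in W\text{ with }\|\bz\|<r_0.
\]
In particular $\la\ne0$, so $H$ has no critical point off $V$ in this ball.
\end{Lemma}
\begin{proof}
Suppose not. As $(c,\la)$ ranges over a compact set, the Curve Selection Lemma gives an arc in $W$ with $\bz(0)=\mathbf 0$ and $\la\Re c\le\|\bz\|^4$. Apply \eqref{limits}. The weight $P$ is strictly positive, and
\[
v_j=\lim t^{-k}\la|z_j|^2\ge0.
\]
If all $v_j$ were zero, then \eqref{euler} with the weight $Q$ of (M) would give $\ga=0$, contrary to (N). So $\sum v_j>0$, and \eqref{euler} with $Q=P$ gives $\Re\ga>0$. Now
\[
\frac{c}{\la\|\bz\|^2}\longrightarrow\frac{\ga}{\sum v_j}.
\]
Hence $c\to0$ and $\la\to1$, and $\la\Re c/\|\bz\|^2$ has a positive limit. This contradicts $\la\Re c\le\|\bz\|^4$.
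\end{proof}

\section{Tubular Milnor fibration}
\subsection{Transversality of the nearby fibers}
The property we need is
\begin{equation}\label{trans}
\overline{\mathcal M}\cap V\cap\{0<\|\bz\|<r_0\}=\emptyset.
\end{equation}

\begin{Corollary}\label{transM}
A non-degenerate pair satisfying {\rm(M)} satisfies \eqref{trans}.
\end{Corollary}
\begin{proof}
Otherwise there is an arc in $W$ with $\bz(0)=\bb\in V$ and $0<\|\bb\|<r_0$. Let $m,m'\ge0$ be the orders of $f(\bz(t))$ and $g(\bz(t))$, so that $m+m'>0$. Multiplying the $j$-th component of $\omega_c=\la\bar\bz$ by $t\dot z_j$ and summing, we get
\[
c\,\frac{t\dot f}{f}+\bar c\,\frac{t\dot g}{g}=t\la\sum_j\bar z_j\dot z_j.
\]
Let $t\to0$ and take real parts. This gives $(m+m')\Re c(0)=0$. But $\la(0)\Re c(0)\ge\|\bb\|^4>0$ by Lemma \ref{key}.
\end{proof}

\subsection{Canonical stratification and $a_f$-regularity}
This subsection is needed only for (B). The strata of the \emph{canonical toric stratification} of \cite{OkaII} are obtained by prescribing which of $z_1,\dots,z_n,f,g$ vanish. They are smooth near the origin by the following standard fact (cf.\ \cite{Okabook}).

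\begin{Lemma}\label{smooth}
Let $\{f,g\}$ be non-degenerate. There is $r_0>0$ with the following property. If $\bb\in\BC^{*I}$ and $0<\|\bb\|<r_0$, then those of $f^I,g^I$ which vanish at $\bb$, but not identically, have linearly independent differentials at $\bb$.
\end{Lemma}
\begin{proof}
Otherwise, for some $I$, there are arcs $\bz(t)\in\BC^{*I}$ and $(A(t),B(t))\in S^3$ with $\bz(0)=\mathbf 0$ such that
\[
Af=Bg=0,\qquad A\,\partial f^I+B\,\partial g^I=0,
\]
where $A\equiv0$ if $f^I\equiv0$ and $B\equiv0$ if $g^I\equiv0$. All the limits in Lemma \ref{lead} are then zero, contrary to (N).
\end{proof}

\begin{Theorem}\label{thom}
Let $\{f,g\}$ be a locally tame non-degenerate pair satisfying {\rm(i)} or {\rm(ii)}. Then $H$ is $a_f$-regular for the canonical stratification. That is, suppose that points $\bz_\nu\notin V$ tend to a point $\bb$ of a stratum $\Sigma\subset V$ with $0<\|\bb\|<r_0$, and that the tangent spaces of the fibers of $H$ at $\bz_\nu$ tend to $\tau$. Then $T_\bb\Sigma\subset\tau$.
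\end{Theorem}
\begin{proof}
Take $r_0\le\rho$. The fibers are smooth off $V$, by Lemma \ref{key} in case (i) and by assumption in case (ii). Let $\xi\ne0$ be a covector vanishing on $\tau$. We show that it vanishes on $T_\bb\Sigma$.

The covector $\xi$ is a limit of covectors $\omega_{c_\nu}(\bz_\nu)$. Apply the Curve Selection Lemma to the set of $(\bz,c,\mu,\xi')$ with $\bz\notin V$, $\omega_c(\bz)=\mu\xi'$, $\mu>0$ and $|c|^2+\mu^2=1$, and then replace $c$ by $c/\mu$. We obtain an arc $\bz(t)\to\bb$ off $V$ and a meromorphic germ $c(t)$ with $\omega_{c(t)}(\bz(t))\to\xi$. Apply \eqref{limits}, and put $I=I(P)$ and $J=I^c$. Then $\bb=\ba_I$ and $\Sigma\subset\BC^{*I}$.

If $k>0$, then $b_j\xi_j=0$ for all $j$, so $\xi$ vanishes on $\BC^I$ and we are done.

Let $k\le0$. Then $v_j=0$ for $j\in J$, so \eqref{euler} gives $d(P;f)\ga+d(P;g)\bar\ga=0$. Now \eqref{degrees} holds, by $(\sharp)$ in case (i) and by disjointness in case (ii). If the two degrees differ, then $\ga=0$. If both are zero, then $|\ga|^2=\al\be f(\bb)g(\bb)=0$. So (T) applies. It shows that $h=\al f^I+\be g^I$ is a non-trivial combination of the functions in Lemma \ref{smooth}. Thus $h$ vanishes on $\Sigma$, and $\partial h(\ba)=\partial h(\bb)\ne0$. Some $v_j$ is therefore non-zero, which forces $k=0$. By \eqref{limits}, $\xi_j=\partial_jh(\bb)$ for $j\in I$, so $\xi$ vanishes on $T_\bb\Sigma$.
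\end{proof}

\begin{Corollary}\label{transD}
A pair as in Theorem \ref{thom} satisfies \eqref{trans}.
\end{Corollary}
\begin{proof}
At a point of $\mathcal M$ the fiber of $H$ is tangent to the sphere. By Theorem \ref{thom}, a small non-zero point of $\overline{\mathcal M}\cap V$ is therefore a critical point of $\|\bz\|^2$ on its stratum. Such critical points form a semianalytic subset of each stratum, and $\|\bz\|$ is constant along any arc in that subset. So they do not accumulate at $\mathbf 0$.
\end{proof}

\subsection{Existence of the fibration}
\begin{Theorem}\label{tube}
Let $\{f,g\}$ be a non-degenerate pair which satisfies {\rm(M)}, or which is locally tame and satisfies {\rm(ii)}. For $0<r<r_0$ and all sufficiently small $\de>0$, the map $H:E(r,\de)^*\to D_\de^*$ is a locally trivial fibration. Its type does not depend on $r$ and $\de$.
\end{Theorem}
\begin{proof}
Fix $0<r'\le r$. By \eqref{trans} and compactness, for small $\de$ we have
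\begin{equation}\label{shell}
\mathcal M\cap\{r'\le\|\bz\|\le r,\ |H|\le2\de\}=\emptyset.
\end{equation}
So over $D^*_{2\de}$ the proper map $H|_{B_r}$ and its restriction to $S_r$ are submersions, and Ehresmann's theorem applies.

By \eqref{shell}, the map $(H,\|\bz\|)$ is a proper submersion over $D^*_{2\de}\times[r',r]$. Lifting the unit vector field of $[r',r]$ shows that $E(r,\de)^*$ is $E(r',\de)^*$ with a fiberwise collar attached. Decreasing $\de$ restricts the bundle to a smaller punctured disk. Neither operation changes its type.
\end{proof}

\section{Spherical Milnor fibration}
\subsection{Existence and equivalence}
Put $\partial E=B_r\cap\{|H|=\de\}$, with $r$ and $\de$ as in \eqref{shell}.

\begin{Theorem}\label{sphere}
Let $\{f,g\}$ be a non-degenerate pair satisfying {\rm(M)}. There are diffeomorphisms
\[
\partial E\cong S_r\cap\{|H|\ge\de\},\qquad \partial E\setminus S_r\cong S_r\setminus V
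\]
which preserve $H/|H|$. Hence $\varphi:S_r\setminus V\to S^1$ is a locally trivial fibration, and it is equivalent to the tubular fibration over the circle $|\eta|=\de$.
\end{Theorem}
\begin{proof}
Let $\bz\notin V$ and $\|\bz\|<r_0$. On the hyperplane $\ker d\arg H$ there is a vector on which both $d\log|H|$ and $\frac12d\|\bz\|^2$ are positive. Otherwise a combination of these two forms, with coefficients $s,\la\ge0$ not both zero, would vanish on the hyperplane. This means that $\omega_c=\la\bar\bz$ for some $c$ with $\Re c=-s$. After normalizing $(c,\la)$, this contradicts Lemma \ref{key}.

A partition of unity now gives a smooth vector field $\mathcal X$ on $\{\|\bz\|<r_0\}\setminus V$ with
\[
d\arg H(\mathcal X)=0,\qquad d\log|H|(\mathcal X)=1,\qquad d\|\bz\|^2(\mathcal X)>0.
\]
Each orbit in the compact set $B_r\cap\{|H|\ge\de\}$ starts on $\partial E$ and ends on $S_r$ after a finite time, and it is transverse to both. This gives the first diffeomorphism. It sends $\partial E\setminus S_r$ onto $S_r\cap\{|H|>\de\}$.

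By \eqref{shell}, $H|_{S_r}$ is a proper submersion over $D_{2\de}^*$. A lift of the radial vector field identifies $S_r\cap\{0<|H|\le2\de\}$ with a product $N\times(0,2\de]$, on which $|H|$ is the second coordinate and $H/|H|$ depends only on the first. Stretch $(\de,2\de]$ onto $(0,2\de]$ by a diffeomorphism which is the identity near $2\de$. This identifies $S_r\cap\{|H|>\de\}$ with $S_r\setminus V$ and gives the second diffeomorphism. The last assertion follows from Theorem \ref{tube}.
\end{proof}

With Lemma \ref{M}, this completes the proof of (A) and (B).

\subsection{A disjoint pair without a spherical fibration}
It remains to justify the exception made in the introduction. We modify the Brian\c con--Speder family $z^3+ty^3z+xy^4+x^9$ of \cite{BS}.

\begin{Proposition}\label{counter}
On $\BC^3$ let
\[
f=z^3+y^3z+xy^4+3y^5+x^{10},\qquad g=y^3z.
\]
This is a locally tame non-degenerate pair satisfying {\rm(ii)}. For every sufficiently small $r$, the map $\varphi:S_r\setminus V\to S^1$ is not locally trivial, even topologically.
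\end{Proposition}
\begin{proof}
Let $T_1,\dots,T_5$ be the terms of $f$ in the order written. Then
\begin{equation}\label{terms}
xf_x=T_3+10T_5,\qquad yf_y=3T_2+4T_3+5T_4,\qquad zf_z=3T_1+T_2.
\end{equation}

\emph{Non-degeneracy.} Suppose that $P$ is strictly positive and that $f_P$ has a critical point in $\BC^{*3}$. Evaluate the $T_i$ there, replacing those absent from $f_P$ by $0$. The three right sides in \eqref{terms} vanish, and so does $\sum T_i$ by Euler's identity. Hence $(T_i)$ is a non-zero multiple of $(-5,15,-10,-1,1)$, and all five terms occur in $f_P$. This is impossible, because $xy^4$, $y^5$ and $x^{10}$ cannot have the same $P$-degree. As $f$ contains a power of each variable and $g$ is a monomial, the pair is non-degenerate, locally tame and disjoint.

\emph{The critical value.} At a critical point of $H$ off $V$ we have $\partial f/f=\kappa\,\partial g/g$ with $|\kappa|=1$. This gives
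\[
y^4=-10x^9,\qquad 4T_3+5T_4=9T_1,\qquad \kappa=(3T_1+T_2)/f.
\]
Suppose that such points tend to $\mathbf 0$. The first equation gives $T_5/T_3=-1/10$, $|y|\asymp|x|^{9/4}$ and $T_4/T_3\to0$. The second gives $T_1/T_3\to4/9$, so $|z|\asymp|x|^{10/3}$ and $T_2/T_3=z/(xy)\to0$. Then $\kappa\to120/121$, which contradicts $|\kappa|=1$. So (ii) holds.

\emph{The map $\varphi$.} Put $r=s^3$ and $(x,y,z)=(s^3X,s^3Y,s^5Z)$. The sphere $S_r$ becomes $|X|^2+|Y|^2+s^4|Z|^2=1$, and
\[
\frac fg=1+s\psi+s^{16}\frac{X^{10}}{Y^3Z},\qquad\psi=\frac{Z^2}{Y^3}+\frac{Y(X+3Y)}{Z}.
\]
Locally on $\{YZ\ne0\}$, the function $s^{-1}\arg H=s^{-1}\arg(f/g)$ extends smoothly to $s=0$ with value $\Im\psi$. The spheres tend smoothly to $S^3\times\BC$. So a non-degenerate critical point of $\Im\psi$ on $S^3\times\BC$, with $YZ\ne0$, yields one of $\varphi$ with the same index for all small $s>0$.

In $(S^3\times\BC)\cap\{YZ\ne0\}$, the equation $\psi_Z=0$ defines the three-dimensional manifold $C=\{2Z^3=Y^4(X+3Y)\}$. With $u=X/Y$, we have on $C$
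\[
\psi_{ZZ}=6/Y^3\ne0,\qquad\psi=3Z^2/Y^3,\qquad\psi^3=\tfrac{27}4(u+3)^2Y.
\]
Thus $u$ and $\theta=\arg\psi$ are local coordinates on $C$, and
\[
\Im\psi=R(u)\sin\theta,\qquad R(u)^3=\tfrac{27}{4}\,|u+3|^2(1+|u|^2)^{-1/2}.
\]
For real $p,q$ one computes
\[
3\log\frac{R(1+p+iq)}{R(1)}=-\frac{p^2+3q^2}{16}+\text{(terms of order at least 3)}.
\]
There is a point of $C$ with $u=1$ and $\theta=\pi/2$, lying over $X=Y=-i/\sqrt2$. It is a non-degenerate local maximum of $\Im\psi|_C$. The Hessian of $\Im\psi$ in the $Z$-direction has signature $(1,1)$. So this point is a non-degenerate critical point of index $4$ on $S^3\times\BC$.

By the Morse lemma, one fiber of $\varphi$ is locally the cone $w_1^2+\dots+w_4^2=w_5^2$ in $\mathbb R^5$. This is not a topological manifold, since its vertex separates it locally. The fibers over regular values are manifolds, and these values are dense by Sard's theorem. So $\varphi$ is not locally trivial.
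\end{proof}

\end{document}
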